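\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Euc}{Euc}

\title{Generic rigidity of planar periodic frameworks:\\ a short proof by stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Malestein and Theran that a generic
planar periodic framework with a flexible lattice is minimally rigid exactly when its quotient
is a \emph{colored-Laman graph}.

The proof rests on one observation: at a generic configuration, multiplying a stress by the
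angular velocities of the bars in an infinitesimal motion gives another stress.
\end{abstract}

\section{Introduction}

A \emph{periodic framework} is a system of bars and joints in the plane that repeats under a
lattice of translations. It may move in any way that keeps the bar lengths fixed and the pattern
periodic, and the lattice may deform along with it.

Following Borcea and Streinu \cite{BS10} and Malestein and Theran \cite{MT13}, we describe one by a
simple infinite graph $\tilde G$, a free action $\varphi$ of $\Z^2$ on $\tilde G$ with finitely many
vertex and edge orbits, and edge lengths $\tilde\ell$. A \emph{realization} consists of a map
$p\colon V(\tilde G)\to\R^2$ that gives every edge its prescribed length, and a matrix
$L\in\R^{2\times 2}$, such that
\[
p_{\gamma\cdot i}=p_i+L\gamma\qquad\text{for all } i\in V(\tilde G),\ \gamma\in\Z^2 .
\]
The group $\Euc(2)$ of isometries acts on the space of realizations. A realization is \emph{rigid}
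if its class is isolated in the quotient space. It is \emph{minimally rigid} if, in addition,
deleting any one orbit of edges destroys rigidity.

\subsection{Main theorem}
We reprove the main result of \cite{MT13}, the periodic counterpart of the theorem of
Pollaczek-Geiringer \cite{PG27} and Laman \cite{L70}.

\begin{theorem}[Malestein--Theran]\label{thm:main}
A generic realization of a periodic framework $(\tilde G,\varphi,\tilde\ell)$ is minimally rigid if
and only if the colored quotient graph $(G,\gamma)$ is colored-Laman.
\end{theorem}

The combinatorial terms are defined in Section~\ref{sec:graphs}. As in \cite{MT13}, a realization is
\emph{generic} when its rigidity matrix has the largest rank possible for $(G,\gamma)$; see
Section~\ref{sec:rigidity}. We assume nothing further about the points, the lattice or the lengths.

\subsection{Examples}
Two small examples show what has to be proved. First take one orbit of joints and four orbits of
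bars, along $L_1$, $L_2$, $L_1+L_2$ and $L_1-L_2$, where $L_1,L_2$ are the columns of $L$. The
parallelogram law makes the four length constraints dependent, and generically any three are
independent. This framework is rigid.

Next, as in \cite{MT13}, take two orbits of joints, and join each joint to its translate by $L_1$.
Both orbits of bars constrain $\|L_1\|$, so they too form a minimal dependent set. This framework is
not rigid, since one orbit of joints can be translated while the other stays put.

What the examples share is that, in any motion, \emph{all bars of the minimal dependent set turn at
the same rate}. We show that this is always so at a generic configuration. The theorem then follows
by counting dimensions.

\subsection{Roadmap}
Sections \ref{sec:graphs} and \ref{sec:rigidity} give the definitions and two routine lemmas. One
interprets the colored-Laman count as a dimension, and the other reduces rigidity to the rank of the
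rigidity matrix. The hard direction, that the count forces independence, is in
Section~\ref{sec:circuits}. It has three steps.
\begin{itemize}
\item A minimal dependent set of bars carries a stress $\omega$ that is nowhere zero and unique up
to scale.
\item If an infinitesimal motion turns each bar $e$ at rate $t_e$, then $(t_e\omega_e)$ is also a
stress. Hence all the $t_e$ are equal.
\item This determines the motions of the set, and so its size, which is one more than the
colored-Laman count allows.
\end{itemize}
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Beyond linear algebra, we use only the cycle
space of a graph and textbook facts about smooth maps.

\subsection{Related work: earlier proofs}
Malestein and Theran \cite{MT13} use matroid union to decompose colored graphs, represent the
resulting matroids through determinant formulas, and prove a realization theorem for direction
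networks by doubling edges. Rigidity is deduced from that theorem.

The shortest earlier route known to us, and the closest to ours, is the method of Lov\'asz and
Yemini \cite{LY82}, which Tanigawa \cite{T15} carried over to periodic and crystallographic
frameworks. Each row of the rigidity matrix spans the intersection of a plane with a generic
hyperplane. Lov\'asz's theorem on Dilworth truncation \cite{L77} expresses the rank of these rows as
a minimum over partitions, and the theory of matroids induced by submodular functions converts that
formula into a sparsity count. The difficulty then lies in Lov\'asz's theorem, for which Raz and
Wigderson \cite{RW19} give a complete proof.

One can also start from Bernstein's theorem on Hadamard products of linear spaces \cite{B22}; see
\cite{CDG25} for periodic frameworks in that language. Bernstein's proof uses tropical geometry.
Antolini, Dewar and Tanigawa \cite{ADT25} derive his theorem from Lov\'asz's, of which they give a
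shorter proof in an appendix. (We have not compared the technique of that appendix with ours.)

Our proof needs no decomposition, direction network, submodular function or formula over partitions.
Lemmas \ref{lem:flanders} and \ref{lem:circuit}, each proved in a few lines, take the place of these
general theorems. The same lines also prove Bernstein's theorem (Section~\ref{sec:hadamard}).

\subsection{Related work: stresses and matrices of maximum rank}
The ingredients are old, and we include their proofs. Lemma~\ref{lem:count} is a form of the natural
representation in \cite{MT13}, Lemma~\ref{lem:AR} is the argument of Asimow and Roth \cite{AR78},
and Lemma~\ref{lem:flanders} goes back to Flanders \cite{F62}. For rigidity matrices, the last is a
first-order version of Connelly's result that a stress of a generic framework is a stress of every
framework with the same lengths \cite{C05}. That a coordinatewise multiplier preserving an
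indecomposable subspace must be constant is familiar from products of codes \cite{MZ15}.

The statement of Lemma~\ref{lem:circuit} is also known, as a consequence of the theorems above. For
finite frameworks it says that generic circuits in the plane are rigid. Our contribution is to prove
it directly, by rescaling the stress, and to derive Theorem~\ref{thm:main} from it.

\subsection{Notations}
Throughout, $G=(V,E)$ is a finite directed graph with $n$ vertices and $m$ edges; loops and parallel
edges are allowed. The standard basis of $\R^n$ is $\delta_1,\dots,\delta_n$. For $x\in\R^2$, we
write $x^\perp$ for $x$ turned counterclockwise through a right angle. We apply $\perp$ to matrices
with two rows column by column.

\section{Colored graphs and the colored-Laman count}\label{sec:graphs}

\subsection{The colored quotient}
Let $G=\tilde G/\Z^2$, orient its edges arbitrarily, and choose a lift $\tilde\imath$ of each vertex
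$i$. An edge $e$ from $i$ to $j$ has exactly one lift with tail $\tilde\imath$. The head of this lift
is $\gamma_e\cdot\tilde\jmath$ for a unique $\gamma_e\in\Z^2$, the \emph{color} of $e$. The pair
$(G,\gamma)$ is the \emph{colored quotient graph}.

\subsection{Colored-Laman graphs}
For $F\subseteq E$, let $n_F$ and $c_F$ count the vertices and components of the subgraph formed by
the edges of $F$ and their ends. Each cycle in $F$, including each loop, has a total color: the sum
of the $\gamma_e$ along it, with a minus sign for edges traversed backwards. The \emph{$\Z^2$-rank}
$k_F$ is the dimension of the span of these totals. Put
\[
f(F)=n_F-c_F+k_F .
\]
The graph $(G,\gamma)$ is \emph{colored-Laman-sparse} if
\begin{equation}\label{eq:sparse}
|F|\le 2f(F)-1\qquad\text{for every nonempty }F\subseteq E .
\end{equation}
In \cite{MT13} the right-hand side is written $2n_F-3+2k_F-2(c_F-1)$. The graph is
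\emph{colored-Laman} if it satisfies \eqref{eq:sparse} and $m=2n+1$.

\subsection{The count as a dimension}
To an edge $e$ from $i$ to $j$ attach the column vector
$a_e=(\delta_j-\delta_i,\ \gamma_e)\in\R^{n+2}$.

\begin{lemma}\label{lem:count}
The vectors $a_e$, $e\in F$, span a space of dimension $f(F)$.
\end{lemma}
\begin{proof}
The first $n$ coordinates of $\sum_{e\in F}\lambda_ea_e$ vanish exactly when $\lambda$ lies in the
real cycle space of $F$. This space has dimension $|F|-n_F+c_F$ and is spanned by the signed
indicator vectors of cycles. On it, the map $\lambda\mapsto\sum\lambda_e\gamma_e$ giving the last two
coordinates therefore has rank $k_F$. So the linear relations among the $a_e$ form a space of
dimension $|F|-f(F)$.
\end{proof}

\section{Periodic and infinitesimal rigidity}\label{sec:rigidity}

\subsection{Configurations}
A \emph{configuration} is any matrix
\[
z=(p_1\ \cdots\ p_n\ \ L_1\ L_2)\in\R^{2\times(n+2)} .
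\]
It places the vertex $\gamma\cdot\tilde\imath$ at $p_i+L\gamma$, and each periodic placement $(p,L)$
arises from exactly one $z$. All lifts of an edge $e$ from $i$ to $j$ have the same \emph{edge vector}
\[
z_e:=za_e=p_j+L\gamma_e-p_i .
\]
Note that $z_e$ is linear in $z$ and that $(z^\perp)_e=(z_e)^\perp$.

The space of realizations, with the topology of pointwise convergence, is thus a fiber $\mathcal R$
of the map $z\mapsto(\frac12\|z_e\|^2)_{e\in E}$. A realization $z$ is rigid exactly when its
$\Euc(2)$-orbit contains a neighborhood of $z$ in $\mathcal R$.

\subsection{The rigidity matrix and genericity}
The differential of this map at $z$ is the \emph{rigidity matrix} $M(z)$. Its rows indexed by
$F\subseteq E$ form the linear map
\[
M_F(z)\colon\R^{2\times(n+2)}\to\R^F,\qquad M_F(z)v=\bigl(\ip{z_e}{v_e}\bigr)_{e\in F},
\]
which depends linearly on $z$. The row of $e$ is zero exactly when $z_e=0$. An \emph{infinitesimal
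motion} of $F$ is an element of $\ker M_F(z)$. A \emph{stress} of $F$ is a linear relation among the
rows, that is, a vector $\omega\in\R^F$ orthogonal to the image of $M_F(z)$.

We call $z$ \emph{generic for $F$} if it maximizes $\rank M_F(z)$ over all configurations, and
\emph{generic} if it is generic for $E$. For each $F$, it suffices that one suitable minor, a nonzero
polynomial in $z$, does not vanish. So almost every $z$ is generic for all $F\subseteq E$ at once.

\subsection{Rigidity from rank}

\begin{lemma}\label{lem:AR}
A generic realization $z$ is rigid if and only if $\rank M(z)=2n+1$.
\end{lemma}
\begin{proof}
The rank $r$ of $M(z)$ is maximal, so it is constant near $z$. By the constant rank theorem,
$\mathcal R$ is, near $z$, a submanifold of dimension $2n+4-r$. If $r<2n+1$, this dimension is at
least $4$. The orbit of $z$ is a smooth image of the $3$-dimensional group $\Euc(2)$, so it contains
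no neighborhood of $z$.

If $r\ge 2n+1$, then some $z_e$ is nonzero. The infinitesimal rotation $z^\perp$ is then independent
of the two infinitesimal translations, whose edge vectors all vanish. So the orbit map
$\Euc(2)\to\mathcal R$ is an immersion at the identity. This forces $r=2n+1$, and by the inverse
function theorem the orbit contains a neighborhood of $z$.
\end{proof}

\section{Stresses and circuits}\label{sec:circuits}
This section proves the following statement, which is the substance of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:indep}
Let $z$ be generic. The rows of $M(z)$ are linearly independent if and only if $(G,\gamma)$ is
colored-Laman-sparse.
\end{prop}

\subsection{Uniform motions}
The \emph{uniform motions} of $F$ at $z$ are those that turn all its bars at one rate:
\[
U_F(z)=\{v:\text{there is } t\in\R \text{ with } v_e=t\,z_e^\perp\text{ for all } e\in F\}
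\ \subseteq\ \ker M_F(z).
\]

\begin{lemma}\label{lem:uniform}
If $z_e\ne0$ for some $e\in F$, then $U_F(z)$ has codimension $2f(F)-1$ in $\R^{2\times(n+2)}$.
\end{lemma}
\begin{proof}
Let $K=\{v: v_e=0\text{ for all }e\in F\}$. A matrix lies in $K$ exactly when both of its rows are
orthogonal to every $a_e$ with $e\in F$. By Lemma~\ref{lem:count}, $K$ has codimension $2f(F)$.
Finally, $U_F(z)=K+\R z^\perp$ and $z^\perp\notin K$.
\end{proof}

\subsection{Matrices of maximum rank}

\begin{lemma}\label{lem:flanders}
Let $A$ have maximum rank in a linear space of real or complex matrices, and let $B$ belong to that
space. If $Av=0$, then $Bv$ lies in the image of $A$.
\end{lemma}
\begin{proof}
Let $Au_1,\dots,Au_r$ be a basis of the image of $A$. If $Bv$ were outside this image, then
\[
(A+sB)u_1,\ \dots,\ (A+sB)u_r,\qquad (A+sB)(v/s)=Bv
\]
would be independent for small $s\neq0$, and $A+sB$ would have rank greater than $r$.
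\end{proof}

\subsection{Motions of circuits}
A \emph{circuit} at $z$ is a minimal set of edges whose rows in $M(z)$ are dependent.

\begin{lemma}\label{lem:circuit}
Let $C$ be a circuit at $z$. Suppose that $z$ is generic for $C$ and that $z_e\ne0$ for all $e\in C$.
Then every infinitesimal motion of $C$ is uniform, and $|C|=2f(C)$.
\end{lemma}
\begin{proof}
By minimality, $M_C(z)$ has rank $|C|-1$, and the stresses of $C$ are the multiples of one vector
$\omega$ with no zero entry. Let $v$ be an infinitesimal motion of $C$. For $e\in C$, the vector
$v_e\in\R^2$ is orthogonal to $z_e\neq0$, so $v_e=t_ez_e^\perp$ for some $t_e\in\R$.

Let $y$ be any configuration. Lemma~\ref{lem:flanders}, with $A=M_C(z)$ and $B=M_C(y^\perp)$, shows
that $M_C(y^\perp)v$ lies in the image of $M_C(z)$. It is therefore orthogonal to $\omega$:
\[
0=\sum_{e\in C}\omega_e\ip{y_e^\perp}{t_ez_e^\perp}=\sum_{e\in C}t_e\omega_e\ip{z_e}{y_e}.
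\]
Since $y$ is arbitrary, $(t_e\omega_e)_{e\in C}$ is a stress, and so it equals $t\omega$ for some
$t\in\R$. As no $\omega_e$ is zero, $t_e=t$ for all $e\in C$.

Thus $\ker M_C(z)=U_C(z)$. Comparing codimensions with Lemma~\ref{lem:uniform} gives
$|C|-1=2f(C)-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:indep}}
Suppose the rows are independent. Then no $z_e$ is zero. For nonempty $F$, the inclusion
$U_F(z)\subseteq\ker M_F(z)$ and Lemma~\ref{lem:uniform} give $|F|=\rank M_F(z)\le 2f(F)-1$.

Conversely, suppose \eqref{eq:sparse} holds. All generic configurations give $M$ the same rank, so we
may take $z$ generic for every subset of $E$. For each edge $e$, \eqref{eq:sparse} gives
$f(\{e\})\ge1$, so $a_e\ne0$ by Lemma~\ref{lem:count}. Since $z$ is generic for $\{e\}$, it follows
that $z_e\neq0$. If the rows were dependent, there would be a circuit $C$, and
Lemma~\ref{lem:circuit} would give $|C|=2f(C)$, contrary to \eqref{eq:sparse}.\qed

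\section{Minimal rigidity: Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $z$ be a generic realization. Deleting an orbit of edges from $\tilde G$ deletes one edge $e$ from
$G$ and one row from $M(z)$.

Suppose $(G,\gamma)$ is colored-Laman. By Proposition~\ref{prop:indep}, the $2n+1$ rows of $M(z)$ are
independent, so $z$ is rigid by Lemma~\ref{lem:AR}. Deleting any edge $e$ leaves $2n$ independent
rows. Hence $z$ is generic for $E\setminus\{e\}$, and Lemma~\ref{lem:AR}, applied to $G-e$, shows
that it is no longer rigid.

Suppose instead that $z$ is minimally rigid. By Lemma~\ref{lem:AR}, $\rank M(z)=2n+1$. If $m>2n+1$,
some edge $e$ can be deleted without lowering this rank. Then $z$ is generic for $E\setminus\{e\}$,
because the rank of $M_{E\setminus\{e\}}$ never exceeds that of $M$. By Lemma~\ref{lem:AR}, $z$ is
still rigid for $G-e$, contrary to minimality. So $m=2n+1$ and the rows are independent.
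Proposition~\ref{prop:indep} now shows that $(G,\gamma)$ is colored-Laman.\qed

\section{Conclusions and further consequences}
The proof of Theorem~\ref{thm:main} is complete. We end by recovering two results from which it could
previously be derived.

\subsection{Hadamard products}\label{sec:hadamard}
Let $X,Y\subseteq\CC^E$ be linear spaces, neither contained in a coordinate hyperplane, and let
$X_F,Y_F$ be their projections to $\CC^F$. Multiply vectors coordinatewise. A set $F$ is independent
in the algebraic matroid of the Hadamard product of $X$ and $Y$ exactly when the differential
\[
A_{x,y}\colon X_F\times Y_F\to\CC^F,\qquad (u,v)\mapsto uy+xv,
\]
is onto for generic $(x,y)\in X_F\times Y_F$. Bernstein's theorem \cite{B22} says that this holds if
and only if $|I|\le\dim X_I+\dim Y_I-1$ for all nonempty $I\subseteq F$.

The count is necessary because $(x,-y)$ lies in the kernel. For sufficiency, let $F$ be a circuit.
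Generic $x$ and $y$ have no zero coordinates, so every kernel vector has the form $(tx,-ty)$ with
$t\in\CC^F$. For all $(x',y')\in X_F\times Y_F$,
\[
A_{-x',y'}(tx,-ty)=t\,A_{x,y}(x',y').
\]
By Lemma~\ref{lem:flanders}, multiplication by $t$ preserves the image of $A_{x,y}$, and hence the
one-dimensional space of relations among its rows. As in Lemma~\ref{lem:circuit}, $t$ is constant.
So the kernel is a line and $|F|=\dim X_F+\dim Y_F$, which violates the count.

\subsection{Periodic direction networks}
Given nonzero directions $d=(d_e)_{e\in E}$ in $\R^2$, a realization of the \emph{direction network}
is an element of the kernel of $D(d)\colon z\mapsto(\ip{d_e^\perp}{z_e})_{e\in E}$. It is
\emph{faithful} if no $z_e$ is zero. Call $d$ generic if it maximizes the rank of $D(d)$ and of each
matrix obtained from $D(d)$ by appending one row $z\mapsto\ip{d_e}{z_e}$.

\begin{cor}[{\cite[Theorem 2]{MT13}}]
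For generic $d$, the network has a faithful realization, unique up to translation and scaling, if and
only if $(G,\gamma)$ is colored-Laman.
\end{cor}
\begin{proof}
A real vector space is not a finite union of proper subspaces, so a faithful realization exists
exactly when each appended row raises the rank. The faithful realizations are open in $\ker D(d)$, so
uniqueness then means $\rank D(d)=2n+1$. Neither condition depends on the choice of generic $d$.

Suppose $(G,\gamma)$ is colored-Laman. Take a generic $z$ and put $d^0_e=z_e$. Since
$D(d^0)u^\perp=M(z)u$, Proposition~\ref{prop:indep} shows that $D(d^0)$ has $2n+1$ independent rows
and that $z$ is faithful. Near $d^0$ the rows stay independent and the kernel varies continuously, so
both conditions hold for some generic $d$.

Conversely, suppose both conditions hold, and let $z$ be faithful. By Lemma~\ref{lem:flanders}, the
image of $D(d)$ contains $D(d')z$ for all $d'\in(\R^2)^E$, and these vectors fill $\R^E$. So $D(d)$
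is onto and $m=2n+1$. Each $z_e$ is a nonzero multiple of $d_e$, so $M(z)$ is onto as well. Thus $z$
is generic, and Proposition~\ref{prop:indep} gives \eqref{eq:sparse}.
\end{proof}

\end{document}
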